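\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\dd}{\mathrm d}
\newcommand{\ztag}{\zeta_{\mathrm{tag}}}

\title{A short proof of the tail asymptotics for extinction times of self-similar fragmentations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Haas determined, up to bounded factors, the tail of the extinction time of a self-similar fragmentation with a negative index. We give a short and self-contained proof of her theorem. The proof follows a single fragment, the one that has kept more than half of the mass at every dislocation, and rests on a recursion for integer moments and a first passage argument. It uses neither the second moment method nor the known asymptotics for exponential functionals of subordinators. It also turns the two-sided bounds into an asymptotic equivalence, as Haas expected.
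\end{abstract}

\section{Introduction}

The purpose of this note is to derive by elementary means the large-time behavior of $\PP(\zeta>t)$, where $\zeta$ is the extinction time of a self-similar fragmentation with a negative index. In these processes, whose general theory is due to Bertoin \cite{BerSSF,BerAB,BerBook}, small fragments break so fast that only dust is left after a finite time. The order of $\ln \PP(\zeta>t)$ was found in \cite{HaasLoss}, and full expansions are known for the fragmentations of the Brownian and stable trees \cite{Kennedy,DW}. In \cite[Theorem 2]{Haas}, Haas obtained the order of $\PP(\zeta>t)$ itself under a mild hypothesis on the dislocation measure.

\medskip

Her proof, the only one we know of, compares $\zeta$ with the lifetime of a randomly tagged fragment. The lower bound comes from the second moment method. It requires the joint moments of two tagged fragments, which are estimated by slicing according to their separation time. The proof also imports the exact tail of exponential functionals of subordinators \cite{HaasExp,MS} and the large-time moments of the tagged fragment, which in turn rely on a Yaglom limit \cite{HR}.

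\medskip

None of this is needed below. We replace the tagged fragment by the fragment that keeps more than half of the mass at each dislocation. Its lifetime $\zeta_*$ is at most $\zeta$, and this trivial lower bound already has the right order. A first passage argument shows that $\PP(\zeta>t)/\PP(\zeta_*>t)$ is monotone in $t$ and that $\PP(\zeta_*>e^x)$ is log-concave in $x$. Thanks to these two properties, both tails can be read from the integer moments, which obey a one-step recursion. Since a bounded monotone ratio converges, we also get the equivalence left open in \cite[Section 3.1]{Haas}. The only results that we quote are the three basic facts (F1)--(F3) of Section \ref{sec:back} and the continuity theorem for moment generating functions.

\medskip

Several ingredients are borrowed. Our fragment is a killed version of the locally largest fragment used for growth-fragmentations \cite{BCK}, and Haas had noticed that her formula depends only on the largest piece of a dislocation. She also bounds a supremum over fragments by a sum, as we do in Lemma \ref{lem:mom}, and uses a monotone ratio in the special case treated in \cite[Corollary 4]{Haas}. The moment recursion adapts a computation of Carmona, Petit and Yor \cite{CPY,BY}, and the factorization at a passage time without overshoot is a classical device. Section \ref{sec:tail} follows a known Tauberian scheme, which combines exponential tilting, a Gaussian limit and log-concavity; see \cite{Bender,FY,BKS}. Minchev and Savov \cite{MS} discuss this scheme for exponential functionals of subordinators and set it aside because log-concavity of the density is not available. We apply it to the tail instead.

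\bigskip

\textbf{Organization of the paper.} Section \ref{sec:back} recalls the model and Section \ref{sec:main} reduces the theorem to two propositions, which are proved in Sections \ref{sec:compare} and \ref{sec:tail}. Section \ref{sec:cor} returns to the tagged fragment and checks the formula on an example.

\bigskip

\textbf{Notation.} For positive functions $f$ and $g$, we write $f\asymp g$ when $f/g$ stays between two positive constants near $\infty$, and $f\propto g$ when $f/g$ has a limit in $(0,\infty)$ at $\infty$. The length of an interval $I$ is $|I|$.

\section{Background on self-similar fragmentations}
\label{sec:back}

\textbf{The model.} Let $\mathcal S^{\downarrow}$ be the set of sequences $s_1\geq s_2\geq\dots\geq0$ with sum at most $1$. Let $\nu$ be a non-zero measure on $\mathcal S^{\downarrow}\setminus\{(1,0,\ldots)\}$ such that $\int(1-s_1)\nu(\dd\mathbf s)<\infty$. We fix $\alpha<0$ and set
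$$a:=|\alpha|.$$
We consider the $(\alpha,\nu)$-fragmentation without erosion, started from a single unit mass. Informally, fragments evolve independently and a mass $m$ breaks into the masses $m\mathbf s$ at rate $m^{\alpha}\nu(\dd \mathbf s)$. The extinction time $\zeta$ is the first time at which no fragment of positive mass remains. Dislocations with $\sum_i s_i<1$ are allowed.

\bigskip

\textbf{The functions $\phi$ and $\psi$.} For $x>0$, let
\begin{equation}
\label{eq:phi}
\phi(x):=\int_{\mathcal S^{\downarrow}}\Big(1-\sum_{i\geq1}s_i^{x+1}\Big)\nu(\dd\mathbf s)=\int_{(0,\infty]}\big(1-e^{-xv}\big)\,\Pi(\dd v),
\end{equation}
where $\Pi(\dd v):=e^{-v}\sum_i\nu(-\ln s_i\in\dd v)$ on $(0,\infty)$ and $\Pi(\{\infty\}):=\int(1-\sum_is_i)\nu(\dd\mathbf s)$. The function $\phi$ is positive, smooth and non-decreasing, and $\phi(x)=o(x)$ at $\infty$. The inequality $(z+z^2/2)e^{-z}\leq1-e^{-z}$, $z\geq0$, gives
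\begin{equation}
\label{eq:der}
0\leq x\phi'(x)<\phi(x)\qquad\text{and}\qquad x^2|\phi''(x)|\leq2\phi(x).
\end{equation}
Thus $x\mapsto x/\phi(x)$ increases from some $x_\psi\geq0$ to $\infty$. Its inverse is denoted by $\psi$:
\begin{equation}
\label{eq:psi}
\psi(x)=x\,\phi(\psi(x)),\qquad x>x_\psi.
\end{equation}

\medskip

\textbf{The homogeneous fragmentation.} We will work with the homogeneous (index $0$) interval fragmentation $(O(r),r\geq0)$ with dislocation measure $\nu$ and no erosion \cite{BerSSF,Berestycki}. This is a decreasing family of open sets with $O(0)=(0,1)$. The fragments at time $r$ are the components of $O(r)$. We write $I_x(r)$ for the one containing $x$, with $I_x(r)=\emptyset$ if $x\notin O(r)$.

We take the right-continuous version, for which $O(r)=\bigcup_{u>r}O(u)$. A compact subinterval of a fragment at time $r$ then stays inside one fragment for some time after $r$. In particular $r\mapsto|I_x(r)|$ is right-continuous. The following facts are standard, see \cite{BerSSF} and \cite[Chapter 3]{BerBook}.

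\begin{itemize}
\item[(F1)] \emph{Fragmentation property.} Let $T$ be a stopping time for the usual augmentation of the filtration of $O$. On $\{T<\infty\}$, given the past, the future evolutions of the fragments of $O(T)$, each mapped affinely onto $(0,1)$, are independent copies of $O$.

\item[(F2)] \emph{Tagged fragment.} If $U$ is uniform on $(0,1)$ and independent of $O$, then $\xi_r:=-\ln|I_U(r)|$ is a driftless subordinator with L\'evy measure $\Pi$ and Laplace exponent $\phi$. Killing is viewed as a jump of infinite size.

\item[(F3)] \emph{Time change.} The $(\alpha,\nu)$-fragmentation is obtained by letting the fragment containing $x$ reach the state $I_x(r)$ at time $\int_0^r|I_x(u)|^a\dd u$. Hence
\begin{equation}
\label{eq:zeta}
\zeta=\sup_{x\in(0,1)}\int_0^\infty|I_x(r)|^a\,\dd r.
\end{equation}
\end{itemize}

Given $O$, the point $U$ falls in a fragment $I$ with probability $|I|$. So by (F2),
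\begin{equation}
\label{eq:sum}
\EE\Big[\sum_{I}|I|^{x+1}\Big]=\EE\big[e^{-x\xi_r}\big]=e^{-r\phi(x)},\qquad x>0,
\end{equation}
where, here and below, $\sum_I$ runs over the fragments at time $r$.

\section{Main results}
\label{sec:main}

\textbf{Main hypothesis.} The hypothesis is that of \cite{Haas}:
\begin{equation}
\label{H}
\tag{$\mathbf H$}
\limsup_{x\to\infty}\frac{x\phi'(x)}{\phi(x)}<1.
\end{equation}
We fix any $t_0>x_\psi/a$. Its choice affects only multiplicative constants.

\begin{theorem}
\label{thm}
Under \eqref{H},
$$
\PP(\zeta>t)~\propto~V(t):=\left(\frac{\psi(at)}{t}\right)^{\frac1a-1}\big(\psi'(at)\big)^{\frac12}\exp\left(-\int_{t_0}^t\frac{\psi(ar)}{ar}\,\dd r\right).
$$
\end{theorem}

In particular $\PP(\zeta>t)\asymp V(t)$, which is \cite[Theorem 2]{Haas}.

\medskip

The proof is built on the following object. Call a fragment $I_x(r)\neq\emptyset$ \emph{dominant} if
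$$|I_x(u)|>\tfrac12\lim_{v\uparrow u}|I_x(v)|\qquad\text{for all }u\in(0,r].$$
We will see that there is at most one dominant fragment at each time $r$. Let $m(r)$ be its length, with $m(r)=0$ if there is none, and set
$$
\zeta_*:=\int_0^\infty m(r)^a\,\dd r,\qquad w(t):=\PP(\zeta_*>t).
$$
Theorem \ref{thm} is the conjunction of the next two statements. The first does not require \eqref{H}.

\begin{prop}
\label{prop:compare}
The ratio $\PP(\zeta>t)/w(t)$ is non-decreasing in $t>0$ and has a limit in $[1,\infty)$ as $t\to\infty$.
\end{prop}

\begin{prop}
\label{prop:tail}
Under \eqref{H}, $w(t)\propto V(t)$.
\end{prop}

We will also obtain the sharp form of \cite[Proposition 3]{Haas}, which concerns the lifetime $\ztag:=\int_0^\infty e^{-a\xi_r}\dd r$ of the tagged fragment.

\begin{cor}
\label{cor}
Under \eqref{H}, $\PP(\zeta>t)\propto\big(\psi(at)/t\big)^{1/a}\,\PP(\ztag>t)$.
\end{cor}

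\section{Proof of Proposition \ref{prop:compare}}
\label{sec:compare}

We first show that $\zeta$ and $\zeta_*$ have comparable moments, and then that the ratio of their tails is monotone.

\subsection{The dominant fragment}

Suppose that $x$ and $x'$ lie in distinct fragments at time $r$, and let $\tau\in(0,r]$ be the first time at which they are separated. The intervals $I_x(\tau)$ and $I_{x'}(\tau)$ are disjoint and contained in $I_x(u)=I_{x'}(u)$ for all $u<\tau$. They cannot both keep more than half of the mass, so there is at most one dominant fragment at time $r$.

The ancestors of a dominant fragment are dominant. Hence $m$ is non-increasing and, by \eqref{eq:zeta},
\begin{equation}
\label{eq:lower}
\zeta_*\leq\zeta.
\end{equation}
If $I_x(r)$ is dominant, then so is $I_x(u)$ for $u>r$ as long as $|I_x(u)|>|I_x(r)|/2$. Hence $m$ is right-continuous.

The point $U$ lies in the dominant fragment at time $r$ exactly when $\xi$ has no jump of size at least $\ln2$ on $[0,r]$. The large and small jumps of $\xi$ are independent, so for $x>0$,
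\begin{equation}
\label{eq:m}
\EE\big[m(r)^{x+1}\big]=\EE\big[e^{-x\xi_r};\ \text{no jump of size}\geq\ln2\text{ on }[0,r]\big]=e^{-r\phi_*(x)},
\end{equation}
where $\phi_*(x):=\int_{(0,\ln2)}(1-e^{-xv})\Pi(\dd v)+\Pi([\ln2,\infty])$. Comparing with \eqref{eq:phi}, we get as $x\to\infty$
\begin{equation}
\label{eq:close}
\phi_*(x)=\phi(x)+\int_{[\ln2,\infty)}e^{-xv}\,\Pi(\dd v)=\phi(x)\big(1+O(2^{-x})\big).
\end{equation}

\subsection{Moments of $\zeta$ and $\zeta_*$}

\begin{lemma}
\label{lem:mom}
All positive moments of $\zeta$ are finite, and for every integer $n>1/a$,
$$
\EE[\zeta^n]\leq\frac{n}{\phi(an-1)}\,\EE[\zeta^{n-1}],\qquad\EE[\zeta_*^n]=\frac{n}{\phi_*(an-1)}\,\EE[\zeta_*^{n-1}].
$$
\end{lemma}

\begin{proof}
By \eqref{eq:zeta}, $\zeta\leq\int_0^\infty(\sum_I|I|^{an})^{1/n}\dd r$. Minkowski's inequality and \eqref{eq:sum} then give $\EE[\zeta^n]^{1/n}\leq\int_0^\infty e^{-r\phi(an-1)/n}\dd r<\infty$.

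Every integrable function $f\geq0$ satisfies
\begin{equation}
\label{eq:power}
\Big(\int_0^\infty f(r)\,\dd r\Big)^n=n\int_0^\infty f(r)\Big(\int_r^\infty f(u)\,\dd u\Big)^{n-1}\dd r.
\end{equation}
Take $f(r)=|I_x(r)|^a$. If $x$ lies in the fragment $I$ at time $r$, then $\int_r^\infty f\leq|I|^a\zeta_{r,I}$, where $\zeta_{r,I}$ is the copy of $\zeta$ that (F1) attaches to $I$. Taking the supremum over $x$ gives
$$
\zeta^n\leq n\int_0^\infty\sum_I|I|^{an}\,\zeta_{r,I}^{\,n-1}\,\dd r.
$$
The first relation follows on taking expectations and using \eqref{eq:sum}.

Now take $f=m^a$ in \eqref{eq:power}. By (F1), $\int_r^\infty f$ is $m(r)^a$ times an independent copy of $\zeta_*$. So $\EE[\zeta_*^n]=n\,\EE[\zeta_*^{n-1}]\int_0^\infty\EE[m(r)^{an}]\,\dd r$, and \eqref{eq:m} gives the second relation.
\end{proof}

Since $\phi_*(x)=o(x)$, the lemma shows that $\EE[\zeta_*^n]/\EE[\zeta_*^{n-1}]\to\infty$. Therefore $\zeta_*$ is unbounded, that is, $w(t)>0$ for all $t$.

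\subsection{A first passage argument}

\begin{lemma}
\label{lem:pass}
\emph{(i)} The ratio $R(t):=\PP(\zeta>t)/w(t)$ is non-decreasing on $(0,\infty)$.

\emph{(ii)} The function $x\mapsto\ln w(e^x)$ is concave on $\mathbb R$.
\end{lemma}

\begin{proof}
Fix $0<y<t$ and set
$$
A(r):=\int_0^rm(u)^a\,\dd u,\qquad D(r):=A(r)+y\,m(r)^a,\qquad T:=\inf\{r\geq0:D(r)>t\}.
$$
The process $D$ is right-continuous, starts from $y<t$ and has no upward jumps. So $D(T)=t$ on $\{T<\infty\}$. On this event we also have $m(T)>0$, since otherwise $D$ would remain equal to $t$ after $T$.

Apply (F1) to the dominant fragment at time $T$. On $\{T<\infty\}$ it provides a copy $(\zeta',\zeta_*')$ of $(\zeta,\zeta_*)$, independent of the past, such that
$$
\zeta_*=A(T)+m(T)^a\zeta_*',\qquad\zeta\geq A(T)+m(T)^a\zeta',\qquad\text{while}\quad t=A(T)+m(T)^ay.
$$
On $\{T=\infty\}$ we have $\zeta_*\leq\sup_rD(r)\leq t$. Consequently
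\begin{equation}
\label{eq:factor}
w(t)=\PP(T<\infty)\,w(y)\qquad\text{and}\qquad\PP(\zeta>t)\geq\PP(T<\infty)\,\PP(\zeta>y).
\end{equation}
Dividing gives (i). For (ii), write the equality in \eqref{eq:factor} with $t=cy$, $c>1$:
$$
\frac{w(cy)}{w(y)}=\PP\Big(\frac{A(r)}{y}+m(r)^a>c\ \text{ for some }r\geq0\Big).
$$
The right-hand side is non-increasing in $y$, so $w(y)\,w(c^2y)\leq w(cy)^2$. Thus $x\mapsto\ln w(e^x)$ is midpoint concave. Being monotone, it is concave.
\end{proof}

\subsection{Conclusion}

By Lemma \ref{lem:mom} and \eqref{eq:close},
$$
\frac{\EE[\zeta^n]}{\EE[\zeta_*^n]}\leq\big(1+O(2^{-an})\big)\frac{\EE[\zeta^{n-1}]}{\EE[\zeta_*^{n-1}]},
$$
so these ratios are bounded by some finite $\kappa$. By Lemma \ref{lem:pass}(i), for all $y>0$ and $n\geq1$,
$$
\kappa\,\EE[\zeta_*^n]~\geq~\EE[\zeta^n]~\geq~R(y)\int_y^\infty nt^{n-1}w(t)\,\dd t~\geq~R(y)\big(\EE[\zeta_*^n]-y^n\big).
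$$
As $\zeta_*$ is unbounded, $y^n=o(\EE[\zeta_*^n])$, and letting $n\to\infty$ gives $R(y)\leq\kappa$. So $R$ is non-decreasing and bounded, and $R\geq1$ by \eqref{eq:lower}. \hfill$\square$

\section{Proof of Proposition \ref{prop:tail}}
\label{sec:tail}

It remains to recover $w$ from the moments of $\zeta_*$, using log-concavity. For $q>0$, set
$$
K(q):=\ln\int_{\mathbb R}e^{qx}w(e^x)\,\dd x=\ln\frac{\EE[\zeta_*^q]}{q},\qquad\lambda(q):=\ln\phi(aq),\qquad\ell(q):=\ln q-\lambda(q),
$$
and let $b:=\frac1a-1$. The function $K$ is smooth and convex. By \eqref{eq:der},
\begin{equation}
\label{eq:ell}
\lambda'(q),\ \ell'(q)=O(q^{-1})\qquad\text{and}\qquad\lambda''(q),\ \ell''(q)=O(q^{-2}).
\end{equation}
Moreover $\ell'>0$, and \eqref{H} says precisely that $\ell'(q)\asymp1/q$.

\subsection{Two preliminary lemmas}

Both lemmas are of a classical type: the first is a Stirling formula (compare \cite{Webster,MS}), and the second turns a central limit theorem into a local one (compare \cite{Bender}).

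\begin{lemma}
\label{lem:stirling}
Let $G(q):=\int_1^q\ell(z)\,\dd z-\frac12\ell(q)+b\lambda(q)$. Then $K(q)-G(q)$ has a finite limit as $q\to\infty$.
\end{lemma}

\begin{proof}
For large integers $n$, Lemma \ref{lem:mom} gives $e^{K(n+1)-K(n)}=n/\phi_*(a(n-b))$. So by \eqref{eq:close} and \eqref{eq:ell},
$$
K(n+1)-K(n)=\ln n-\lambda(n-b)+O(2^{-an})=\ell(n)+b\lambda'(n)+O(n^{-2}).
$$
By Taylor's formula, $G(n+1)-G(n)$ has the same expansion. Hence $K-G$ converges along the integers.

For $q\in[n,n+1]$, convexity places $K'(q)$ between $K(n)-K(n-1)$ and $K(n+2)-K(n+1)$, so $K'(q)=\ell(n)+O(1/n)$. Also $G'(q)=\ell(n)+O(1/n)$. Thus $K-G$ varies by $O(1/n)$ on $[n,n+1]$.
\end{proof}

\begin{lemma}
\label{lem:local}
Let $f_q$ be log-concave probability densities on $\mathbb R$ whose laws converge weakly, as $q\to\infty$, to the standard normal law, with density $g$. Then $f_q(0)\to g(0)$.
\end{lemma}

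\begin{proof}
Since $f_q$ is unimodal, $f_q(z)$ is at least the smaller of its averages over $[z-\varepsilon,z]$ and $[z,z+\varepsilon]$. Letting $q\to\infty$ and then $\varepsilon\to0$ gives $\liminf_qf_q(z)\geq g(z)$ for every $z$.

Next, integrate the inequality $f_q(0)^{1/2}f_q(2z)^{1/2}\leq f_q(z)$ over $[0,\varepsilon]$. By Fatou's lemma,
$$
\limsup_{q\to\infty}f_q(0)^{1/2}\leq\frac{\int_0^\varepsilon g(z)\,\dd z}{\int_0^\varepsilon g(2z)^{1/2}\,\dd z},
$$
and the right-hand side tends to $g(0)^{1/2}$ as $\varepsilon\to0$.
\end{proof}

\subsection{Conclusion}

Let $X_q$ have density $e^{qx-K(q)}w(e^x)$, let $\sigma_q:=\ell'(q)^{1/2}$, and let $f_q$ be the density of
$$Z_q:=\frac{X_q-\ell(q)}{\sigma_q}.$$
By Lemma \ref{lem:pass}(ii), $f_q$ is log-concave.

\medskip

$\bullet$ Fix $\theta\in\mathbb R$ and put $h:=\theta/\sigma_q$. By \eqref{H}, $h=O(q^{1/2})$. So by \eqref{eq:ell}, $\ell$ and $\lambda$ vary by $o(1)$ between $q$ and $q+h$. Lemma \ref{lem:stirling} and Taylor's formula then give, as $q\to\infty$,
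\begin{align*}
\ln\EE\big[e^{\theta Z_q}\big]=K(q+h)-K(q)-h\ell(q)&=\int_q^{q+h}\big(\ell(z)-\ell(q)\big)\dd z+o(1)\\
&=\frac{h^2\ell'(q)}{2}+O\big(|h|^3q^{-2}\big)+o(1)=\frac{\theta^2}{2}+o(1).
\end{align*}
Pointwise convergence of moment generating functions to $e^{\theta^2/2}$ implies weak convergence to the standard normal law \cite{Curtiss}. By Lemma \ref{lem:local},
\begin{equation}
\label{eq:llt}
f_q(0)=\sigma_q\,e^{q\ell(q)-K(q)}\,w\big(e^{\ell(q)}\big)~\underset{q\to\infty}{\longrightarrow}~(2\pi)^{-1/2}.
\end{equation}

$\bullet$ Now choose $q=\psi(at)/a$. By \eqref{eq:psi}, $\ell(q)=\ln t$ and $\lambda(q)=\ln(q/t)$. Differentiating the first identity in $t$ gives $\ell'(q)\psi'(at)=1/t$, that is, $\sigma_q^{-2}=t\psi'(at)$. So \eqref{eq:llt} and Lemma \ref{lem:stirling} yield
$$
w(t)~\propto~\sigma_q^{-1}e^{G(q)-q\ell(q)}=\big(\psi'(at)\big)^{\frac12}\left(\frac{\psi(at)}{at}\right)^{b}\exp\left(\int_1^q\ell(z)\,\dd z-q\ell(q)\right).
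$$
The derivative in $t$ of the expression in the exponential is $-q\,\ell'(q)\psi'(at)=-\psi(at)/(at)$. The right-hand side is therefore a constant multiple of $V(t)$. This proves Proposition \ref{prop:tail}, and with it Theorem \ref{thm}. \hfill$\square$

\section{Proof of Corollary \ref{cor} and an example}
\label{sec:cor}

\textbf{Proof of Corollary \ref{cor}.} Replace $m(r)$ by $e^{-\xi_r}$, and (F1) by the strong Markov property of $\xi$. The proof of Lemma \ref{lem:pass}(ii) shows that $x\mapsto\PP(\ztag>e^x)$ is log-concave, and \eqref{eq:power} gives $\EE[\ztag^n]=n\,\EE[\ztag^{n-1}]/\phi(an)$. Section \ref{sec:tail} then applies with $b=-1$ and gives
$$
\PP(\ztag>t)~\propto~\big(\psi(at)/t\big)^{-1/a}\,V(t),
$$
which is the tail formula of \cite{HaasExp,MS}. Together with Theorem \ref{thm}, this proves the corollary. \hfill$\square$

\bigskip

\textbf{Example: the Brownian fragmentation.} Take $a=1/2$ and $\phi(x)=2\Gamma(x+\frac12)/\Gamma(x)$. Then $\zeta$ is distributed as $\sqrt2$ times the maximum of a normalized Brownian excursion (see \cite[Section 7.2]{Haas}). Here $\psi(x)=4x^2-\frac14+O(x^{-2})$ and $\psi'(x)\propto x$, so Theorem \ref{thm} reads
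$$
\PP(\zeta>t)~\propto~t\cdot t^{1/2}\cdot\exp\big(-t^2+\tfrac12\ln t\big)=t^2e^{-t^2},
$$
in agreement with Kennedy's formula \cite{Kennedy}.

\begin{thebibliography}{99}

\bibitem{BKS} A. A. Balkema, C. Kl\"uppelberg and U. Stadtm\"uller. Tauberian results for densities with Gaussian tails. \emph{J. London Math. Soc.} 51 (1995), 383--400.

\bibitem{Bender} E. A. Bender. Central and local limit theorems applied to asymptotic enumeration. \emph{J. Combin. Theory Ser. A} 15 (1973), 91--111.

\bibitem{Berestycki} J. Berestycki. Ranked fragmentations. \emph{ESAIM Probab. Statist.} 6 (2002), 157--175.

\bibitem{BerSSF} J. Bertoin. Self-similar fragmentations. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 38 (2002), 319--340.

\bibitem{BerAB} J. Bertoin. The asymptotic behavior of fragmentation processes. \emph{J. Eur. Math. Soc.} 5 (2003), 395--416.

\bibitem{BerBook} J. Bertoin. \emph{Random Fragmentation and Coagulation Processes}. Cambridge University Press, 2006.

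\bibitem{BCK} J. Bertoin, N. Curien and I. Kortchemski. Random planar maps and growth-fragmentations. \emph{Ann. Probab.} 46 (2018), 207--260.

\bibitem{BY} J. Bertoin and M. Yor. Exponential functionals of L\'evy processes. \emph{Probab. Surv.} 2 (2005), 191--212.

\bibitem{CPY} P. Carmona, F. Petit and M. Yor. On the distribution and asymptotic results for exponential functionals of L\'evy processes. In \emph{Exponential Functionals and Principal Values Related to Brownian Motion}, Bibl. Rev. Mat. Iberoamericana, 1997.

\bibitem{Curtiss} J. H. Curtiss. A note on the theory of moment generating functions. \emph{Ann. Math. Statist.} 13 (1942), 430--433.

\bibitem{DW} T. Duquesne and M. Wang. Decomposition of L\'evy trees along their diameter. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 53 (2017), 539--593.

\bibitem{FY} P. D. Feigin and E. Yashchin. On a strong Tauberian result. \emph{Z. Wahrsch. Verw. Gebiete} 65 (1983), 35--48.

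\bibitem{HaasLoss} B. Haas. Loss of mass in deterministic and random fragmentations. \emph{Stochastic Process. Appl.} 106 (2003), 245--277.

\bibitem{HaasExp} B. Haas. Precise asymptotics for the density and the upper tail of exponential functionals of subordinators. arXiv:2106.08691 (2021).

\bibitem{Haas} B. Haas. Tail asymptotics for extinction times of self-similar fragmentations. arXiv:2111.07757 (2021).

\bibitem{HR} B. Haas and V. Rivero. Quasi-stationary distributions and Yaglom limits of self-similar Markov processes. \emph{Stochastic Process. Appl.} 122 (2012), 4054--4095.

\bibitem{Kennedy} D. P. Kennedy. The distribution of the maximum Brownian excursion. \emph{J. Appl. Probab.} 13 (1976), 371--376.

\bibitem{MS} M. Minchev and M. Savov. Asymptotics for densities of exponential functionals of subordinators. arXiv:2104.05381 (2021).

\bibitem{Webster} R. Webster. Log-convex solutions to the functional equation $f(x+1)=g(x)f(x)$: $\Gamma$-type functions. \emph{J. Math. Anal. Appl.} 209 (1997), 605--623.

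\end{thebibliography}

\end{document}
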